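\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\md}{{\mathfrak d}}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}

\title[Sections through prescribed points]{Sections of quadric surface fibrations through prescribed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of effective weak approximation for quadric
surface fibrations over $\bP^1_k$, with $k$ finite or algebraically closed.
Hassett and Tschinkel stated the height bound $\frac32\Delta+2N$ for a section
through $N$ points, where $\Delta$ is the degree of the discriminant.
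We show that this is false when $N\ge\Delta+2$. We prove it for
$N\le\Delta+1$, and prove the sharp bound $4N-2-\frac12\Delta$ for larger $N$,
except for finitely many triples $(|k|,\Delta,N)$ with $|k|<50$, where our
estimate is weaker. The proof combines Kneser's neighbors with Cassels'
projection from a smallest solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite or algebraically closed field in which $2$ is invertible,
and $\pi:\cX\ra\bP^1$ a quadric surface fibration over $k$ whose discriminant
divisor $\md$ is reduced of degree $\Delta>0$. The {\em height} of a section
$\sigma$ is $h(\sigma)=\deg(\sigma^*\omega_\pi^{-1})$. Given points in $N$
distinct smooth fibers, effective weak approximation asks for a section of
controlled height passing through all of them.

Several lines of earlier work bear on this question:
\begin{enumerate}
\item small zeros of quadratic forms, over the rationals \cite{Cassels} and
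over function fields \cite{Prestel}, \cite{CFH};
\item small zeros lying outside given hyperplanes or subvarieties
\cite{Masser}, \cite{Dietmann}, \cite{CFH};
\item quantitative approximation on quadrics by analytic methods, e.g.,
\cite{SZ}, \cite{HSS};
\item the geometry of spaces of sections \cite{HT}, \cite{TT}, \cite{Tanimoto}.
\end{enumerate}
Our subject is the theorem of Hassett and Tschinkel \cite[Theorem~17]{HT}.
For $k$ finite, and assuming that all sections over $\bar k$ have height at
least $-\Delta/2$, it asserts that some section through the given points has
\begin{equation}\label{eqn:HT}
h(\sigma)\le \tfrac32\Delta+2N.
\end{equation}

{\em This assertion is false as stated.} It fails for every finite $k$,
every even $\Delta\ge2$ and every $N\ge\Delta+2$
(Corollary~\ref{coro:false}). In its place we prove
\begin{equation}\label{eqn:sharp}
h(\sigma)\le\max\left\{\tfrac32\Delta+2N,\ 4N-2-\tfrac12\Delta\right\}.
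\end{equation}
This equals (\ref{eqn:HT}) throughout the remaining range $N\le\Delta+1$, and
is best possible for $N\ge\Delta+2$. We obtain (\ref{eqn:sharp}) in all cases
for sections over $\bar k$. For sections over $k$ we obtain it when $|k|>50$,
when $|k|>2N$, and for all but finitely many of the other triples
$(|k|,\Delta,N)$. For these last triples we prove a bound with a third term in
the maximum, and do not decide whether that term is needed.
See Theorem~\ref{theo:main} and Corollary~\ref{coro:main}.

The argument of \cite{HT} passes to the variety of lines, a $\bP^1$-bundle over
the discriminant double cover. It then uses the vanishing of the Brauer group of
that curve, Bhosle's comparison with parabolic stability, and the cohomology
of semistable bundles. We work on $\bP^1$ throughout, in two steps. Kneser's
neighbor construction \cite{Kneser} turns `pass through a point' into `miss a
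hyperplane'. Projection from a section of least height then produces a small
section missing the hyperplanes. This use of a least solution is due to Cassels
\cite{Cassels}; the version in \cite[\S3]{CFH} is the closest to ours.
We quote the splitting of vector bundles on $\bP^1$ and the
Hasse--Minkowski theorem (Tsen's theorem if $k=\bar k$). The latter only
supplies one section, with no control of its height or its values.

\

Section~\ref{sect:weights} sets up a way of recording degrees.
The two steps are carried out in Sections~\ref{sect:neighbor} and
\ref{sect:projection}. Section~\ref{sect:small} contains an
inclusion-exclusion count, needed only when $|k|\le2N$.
The theorem and the counterexamples are in Section~\ref{sect:WA}.

\section{Isotropic vectors, weights, and heights}
\label{sect:weights}

Since $\mathrm{Br}(\bP^1_k)=\mathrm{Br}(k)=0$, the hyperplane class of the
fibers comes from a line bundle on $\cX$. Thus $\cX$ is cut out, in the bundle
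$\bP(E)$ of lines in a rank-four vector bundle $E$, by a quadratic form
$q:E\ra I$ with values in a line bundle $I=\cO(\deg I)$. Write
$$\langle v,w\rangle=q(v+w)-q(v)-q(w).$$
The divisor $\md$ is defined by the determinant of this pairing, so
$$\Delta=4\deg I-2\deg E.$$
The double cover branched along $\md$ is non-trivial over $\bar k$ exactly
when $\Delta>0$. By a {\em quadratic bundle} we always mean a pair $(E,q)$ of
rank four with $\md$ reduced and $\Delta>0$. We write $E_p$ for the stalk at a
closed point $p$, and $E(p)$ for the fiber, a vector space over the residue
field $k(p)$.

Let $G$ be a vector bundle on $\bP^1$. A {\em vector of weight $e$} in $G$ is
a global section of $G(m)$, where $e=\deg I+2m$. All weights have the same
parity, and multiplying by a binary form of degree $n$ adds $2n$ to the weight.
A splitting $G=\bigoplus\cO(-m_i)$ gives a basis of vectors whose weights add
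up to
\begin{equation}\label{eqn:sum}
\rank(G)\deg I-2\deg G.
\end{equation}
This quantity is additive in exact sequences and equals $\Delta$ for $G=E$.
If $v,v'$ are vectors in $E$ of weights $e,e'$, then $\langle v,v'\rangle$ is
a binary form of degree $(e+e')/2$.

A non-zero isotropic vector $v$ in $E$, of weight $e$ and with zero divisor
$Z$, spans a line subbundle of degree $\deg Z-m$ and so defines a section
$\sigma_v$ of $\pi$. Every section arises in this way with $Z=0$. Adjunction
gives $\omega_\pi^{-1}=\cO_\cX(2)\otimes\pi^*(\det E\otimes I^{-1})$, whence
\begin{equation}\label{eqn:height}
h(\sigma_v)=2(m-\deg Z)+\deg E-\deg I=e-\tfrac12\Delta-2\deg Z.
\end{equation}

\begin{lemm}\label{lemm:basic}
Let $(E,q)$ be a quadratic bundle.
\begin{enumerate}
\item The form $q$ has rank at least three on every fiber.
\item If $u$ is a nowhere vanishing isotropic vector, then $\langle u,-\rangle$
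is non-zero on every fiber.
\item The generic fiber of $E$ contains no totally isotropic plane.
\item There is a non-zero isotropic vector.
\end{enumerate}
\end{lemm}

\begin{proof}
If (1) failed at $p$, the determinant would vanish twice at $p$. The same holds
for (2): in a local basis beginning with $u$, the first row and column of the
Gram matrix would vanish at $p$, and their common entry is zero.
A non-degenerate quaternary form with a totally isotropic plane has square
determinant, whereas ours has a simple zero. This proves (3).

For $k=\bar k$, (4) is Tsen's theorem. For $k$ finite we use the
Hasse--Minkowski theorem \cite[66:1]{OMeara}: a non-degenerate quadratic form
over a global field of characteristic not two is isotropic if it is isotropic
over every completion. By (1), each $E(p)$ has a non-degenerate ternary
subspace. It is isotropic because $k(p)$ is finite, and Hensel's lemma lifts a
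non-trivial zero to the completion.
\end{proof}

For the next three sections, fix a non-empty finite set $D$ of closed points of
$\bP^1\setminus\md$, of total degree $N$, and a binary form $P$ of degree $N$
vanishing on $D$. Trivialize $\cO(1)$ near each $p\in D$, so that forms and
vectors take values in $k(p)$ and $E(p)$.

\section{Reduction to open conditions}
\label{sect:neighbor}

The following is Kneser's construction \cite{Kneser}, performed at each point
of $D$. It is related to the elementary transformations of \cite[\S5]{HT}.

\begin{prop}\label{prop:neighbor}
Let $(E,q)$ be a quadratic bundle, and $x_p\subset E(p)$ an isotropic line for
each $p\in D$. There are a quadratic bundle $(E',q)$, with the same generic
fiber, the same $I$ and the same discriminant, and non-zero linear forms
$\ell_p$ on $E'(p)$, such that for every vector $v$ of weight $e$ in $E'$:
\begin{itemize}
\item $Pv$ is a vector of weight $e+2N$ in $E$;
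\item its value at $p\in D$ spans $x_p$ if $\ell_p(v)\neq0$, and is zero
otherwise.
\end{itemize}
\end{prop}

\begin{proof}
We change $E$ only at the points $p\in D$. Let $t\in\cO_p$ be the uniformizer
given by $P$. Lift a generator of $x_p$ to $x\in E_p$, so that
$q(x)\in t\cO_p$. As $p\notin\md$, there is $y\in E_p$ with
$\langle x,y\rangle=1$. Since
$$q(x-q(x)y)=q(x)^2q(y),$$
we may change the lift so that $q(x)\in t^2\cO_p$; the pairing
$\langle x,y\rangle$ remains a unit. Complete $x,y$ to a basis $x,y,z,z'$ of
$E_p$, and subtract multiples of $y$ from $z$ and $z'$ to make them orthogonal
to $x$. Let $E'_p$ be the lattice with basis
$$t^{-1}x,\quad ty,\quad z,\quad z'.$$
The form $q$ is integral on $E'_p$. The change of basis has determinant one, so
the discriminant is unchanged. If $v\in E'_p$ has first coordinate $a$, then
$tv\in E_p$ and $tv\equiv ax\pmod{tE_p}$. Put $\ell_p(v)=a\bmod t$.
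\end{proof}

\section{Projection from a section of least height}
\label{sect:projection}

\subsection*{The secant construction}
Let $(E,q)$ be a quadratic bundle. The weights of its non-zero vectors are
bounded below, so by Lemma~\ref{lemm:basic}(4) there is a non-zero isotropic
vector $u$ of least weight $e$. It vanishes nowhere, since otherwise we could
divide it by a form of positive degree. Let $F\subset E$ be the subbundle it
spans. Split $E/F$, obtaining a basis $w_1,w_2,w_3$ of weights
$c_1\le c_2\le c_3$. By (\ref{eqn:sum}),
\begin{equation}\label{eqn:total}
e+c_1+c_2+c_3=\Delta.
\end{equation}

The line joining $u$ to $w$ meets the quadric again at
$$\Phi(w)=q(w)\,u-\langle u,w\rangle\,w.$$
Expanding shows that $q(\Phi(w))=0$ and $\Phi(w+au)=\Phi(w)$. Computing with
local lifts, we see that $\Phi$ takes vectors of weight $c$ in $E/F$ to
isotropic vectors of weight $e+2c$ in $E$.

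\begin{lemm}\label{lemm:cassels}
We have $e\le e+2c_2\le\Delta$ and $e+2c_3\le\max\{2\Delta,-e\}$.
\end{lemm}

\begin{proof}
If $\Phi(w_1)$ were zero, then $u$ and a lift of $w_1$ would span a totally
isotropic plane at the generic point. Hence $\Phi(w_1)\ne0$, and the minimality
of $e$ gives $c_1\ge0$. The first assertion now follows from (\ref{eqn:total}).

The form $\langle u,w_i\rangle$ has degree $(e+c_i)/2$. If it is non-zero for
$i=1$ or $i=2$, then $e+c_2\ge0$ and
$$e+2c_3=2\Delta-(e+c_2)-c_2-2c_1\le2\Delta.$$
Otherwise $\langle u,w_3\rangle$ has no zeros, by Lemma~\ref{lemm:basic}(2).
Its degree is then zero, so $e+2c_3=-e$.
\end{proof}

\subsection*{Missing hyperplanes}
We attach three integers to $D$. Let $\delta$ be the least degree of a closed
point outside $D$. Let $\lambda\ge0$ be least with the following property:
\begin{quote}
for every $n\ge\lambda$ and all subsets $A_p\subset k(p)$ with at most two
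elements, some binary form $f$ of degree $n$ has $f(p)\notin A_p$ for all
$p\in D$.
\end{quote}
Interpolation shows that $\lambda\le N-1$. Put
$$\mu=\lambda+\delta-1.$$
{\em If $|k|>2N$ then $\mu=0$.} Indeed, there is then a linear form $g$ with no
zero on $D$, and at most $2N$ of the forms $ag^n$, $a\in k$, are excluded.

\begin{prop}\label{prop:miss}
Given non-zero linear forms $\ell_p$ on $E(p)$ for $p\in D$, there is an
isotropic vector $v$ in $E$, with $\ell_p(v)\ne0$ for all $p\in D$, of weight
at most
$$\max\{2\Delta,\ -e,\ \Delta+4\mu\}.$$
\end{prop}

\begin{proof}
Consider the quadratic form
$$Q_p(w)=\ell_p(\Phi(w))=\ell_p(u)\,q(w)-\langle u,w\rangle\,\ell_p(w)$$
on $E(p)$. The first term is zero or has rank at least three. The second is
a product of two non-zero linear forms, so has rank one or two. Thus $Q_p\ne0$.
It descends to $(E/F)(p)$, where we write it in the coordinates given by
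$w_1,w_2,w_3$.

Let $m\ge0$ be least such that $c:=c_3+2m\delta\ge c_2+2\lambda$. We take
$$v=\Phi(f_1w_1+f_2w_2+f_3w_3),\qquad \deg f_i=(c-c_i)/2.$$
Put $f_3=g^m$, where $g$ defines a closed point of degree $\delta$ outside $D$.
Each $Q_p(X,Y,f_3(p))$ is then a non-zero polynomial of degree at most two.
At most two values of $Y$ make it vanish identically in $X$, and since
$\deg f_2\ge\lambda$ we can choose $f_2$ to avoid these values at every $p$.
Likewise $\deg f_1\ge\lambda$, so we can choose $f_1$ to avoid the roots of
$Q_p(X,f_2(p),f_3(p))$. Then $\ell_p(v)\ne0$ for all $p\in D$.

The weight of $v$ is $e+2c$. If $m=0$, this is $e+2c_3$. If $m>0$, minimality
and parity give $c\le c_2+2\lambda+2\delta-2$, so the weight is at most
$e+2c_2+4\mu$. Lemma~\ref{lemm:cassels} bounds both.
\end{proof}

\section{Counting binary forms over finite fields}
\label{sect:small}

When $k$ is small compared to $N$, we estimate $\mu$ by Legendre's sieve.

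\begin{lemm}\label{lemm:sieve}
Suppose that $k$ has $\kappa$ elements and $D$ consists of $r$ closed points.
Then
$$\mu\le\theta r+\lfloor\log_\kappa N\rfloor,\qquad
\theta=\frac{\log\bigl(2\kappa/(\kappa-2)\bigr)}{\log(\kappa/2)}.$$
In particular, $4\mu\le N$ if $\kappa>50$, or if $N$ exceeds an absolute
constant.
\end{lemm}

\begin{proof}
We may assume each $A_p$ has two elements. For $S\subset D$, compare the number
of forms of degree $n$ having $f(p)\in A_p$ for all $p\in S$ with
$2^{|S|}\kappa^{n+1-\deg S}$. If $\deg S\le n+1$ the two numbers are equal, by
interpolation. Otherwise both lie between $0$ and $2^{n+1}$: the first because
$f$ is determined by its values at $\min\{|S|,n+1\}$ points of $S$, the second
because $|S|\le\deg S$. By inclusion-exclusion, the number of forms avoiding
every $A_p$ is at least
$$\kappa^{n+1}\prod_{p\in D}\bigl(1-2\kappa^{-\deg p}\bigr)-2^{r}2^{n+1}
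\ \ge\ \kappa^{n+1}(1-2/\kappa)^r-2^{r}2^{n+1}.$$
This is positive when $n+1>\theta r$, so $\lambda\le\theta r$. If $\delta>1$,
then $D$ contains all points of $\bP^1$ over the field with $\kappa^{\delta-1}$
elements. Hence $\delta-1\le\lfloor\log_\kappa N\rfloor$.

Since $r\le N$ and $\lfloor\log_\kappa N\rfloor\le N/\kappa$, we have
$\mu\le(\theta+1/\kappa)N$. The coefficient decreases with $\kappa$, and is
less than $0.243$ at $\kappa=53$, the first odd prime power beyond $50$.
Over each of the smaller fields there are only finitely many closed points of
any given degree. Therefore $r=o(N)$ and $\mu=o(N)$, uniformly in $D$.
\end{proof}

\section{Applications to weak approximation}
\label{sect:WA}

\subsection*{Upper bounds}

\begin{theo}\label{theo:main}
Let $k$ be finite or algebraically closed, of characteristic not two.
Suppose that the quadric surface fibration $\pi:\cX\ra\bP^1$ over $k$ has the
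following properties:
\begin{itemize}
\item its discriminant $\md$ is reduced, of degree $\Delta>0$;
\item no section defined over $k$ has height less than $-\Delta/2$.
\end{itemize}
Let $x_1,\ldots,x_N$, $N\ge1$, be geometric points of $\cX$ that form a set
defined over $k$ and lie over distinct points
$b_1,\ldots,b_N\notin\md$. Let $\mu$ be the integer attached in
Section~\ref{sect:projection} to the set $D$ of closed points underlying the
$b_j$. Then some section $\sigma$ defined over $k$ passes through every $x_j$
and satisfies
$$h(\sigma)\le\max\left\{\tfrac32\Delta+2N,\quad 4N-2-\tfrac12\Delta,\quad
\tfrac12\Delta+2N+4\mu\right\}.$$
\end{theo}

\begin{proof}
The bijection $x_j\mapsto b_j$ is Galois equivariant. So $D$ has degree $N$,
and the $x_j$ amount to isotropic lines $x_p\subset E(p)$ for $p\in D$.
Form $E'$ and $\ell_p$ as in Proposition~\ref{prop:neighbor}, and let $u$ be a
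non-zero isotropic vector of least weight $e$ in $E'$.

If $\ell_p(u)\ne0$ for all $p\in D$, then $\sigma_{Pu}$ passes through the
$x_j$. Its height is at most $\frac12\Delta+2N$, because $e\le\Delta$ by
Lemma~\ref{lemm:cassels}.

Otherwise $Pu$ has a zero as a vector in $E$. The second hypothesis and
(\ref{eqn:height}) then give $e+2N-2\ge0$. By Proposition~\ref{prop:miss},
applied to $E'$, there is an isotropic vector $v$ with every $\ell_p(v)\ne0$, of
weight at most
$$\max\{2\Delta,\ 2N-2,\ \Delta+4\mu\}.$$
The section $\sigma_{Pv}$ passes through the $x_j$. By (\ref{eqn:height}), its
height is at most this maximum plus $2N-\frac12\Delta$.
\end{proof}

\begin{coro}\label{coro:main}
The section in Theorem~\ref{theo:main} satisfies {\rm(\ref{eqn:sharp})}, and
hence {\rm(\ref{eqn:HT})} if $N\le\Delta+1$, in each of these cases:
\begin{itemize}
\item $|k|>2N$, e.g., $k$ is algebraically closed;
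\item $|k|>50$;
\item $\max\{\Delta,N\}$ exceeds an absolute constant.
\end{itemize}
\end{coro}

\begin{proof}
In each case $4\mu\le\max\{\Delta,N\}$. In the first, $\mu=0$. The others
follow from Lemma~\ref{lemm:sieve}, which also shows that $\mu$ is bounded when
$N$ is. If $4\mu\le\Delta$, the third term in the theorem is at most the first.
If $\Delta<4\mu\le N$, then $\Delta\le N-2$ because $\Delta$ is even. Thus
$4\mu\le2N-2-\Delta$, and the third term is at most the second.
\end{proof}

\subsection*{Lower bounds}
The coefficient $4$ is forced by a second-order congruence, much as for affine
quadrics in \cite[\S1]{SZ}.

\begin{prop}\label{prop:lower}
If distinct sections $\sigma,\sigma_0$ of $\pi$ over $\bar k$ agree at $M$
points, then
$$h(\sigma)+h(\sigma_0)+\Delta\ge4M.$$
If at one further point their values lie on a line contained in the fiber,
the right side may be replaced by $4M+2$.
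\end{prop}

\begin{proof}
Represent $\sigma_0$ and $\sigma$ by nowhere vanishing isotropic vectors $u$ and
$v$. The binary form $\langle u,v\rangle$ is non-zero by
Lemma~\ref{lemm:basic}(3), and has degree
$\frac12(h(\sigma)+h(\sigma_0)+\Delta)$ by (\ref{eqn:height}). Near a point
where the sections agree, write $v=au+tz$ with $a$ a unit, $t$ a uniformizer
and $z$ regular. Then
$$-a\langle u,v\rangle=q(v-au)=t^2q(z),$$
so $\langle u,v\rangle$ vanishes at least twice there. It also vanishes where
the values of $u$ and $v$ lie in a totally isotropic plane.
\end{proof}

\begin{coro}\label{coro:false}
For every $k$ as above, every even $\Delta\ge2$ and every $N\ge\Delta+2$, there
are $\cX$ and $x_1,\ldots,x_N$ satisfying the hypotheses of
Theorem~\ref{theo:main}, over both $k$ and $\bar k$, such that each section over
$\bar k$ through the $x_j$ has
$$h(\sigma)\ge4N-2-\tfrac12\Delta>\tfrac32\Delta+2N.$$
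\end{coro}

\begin{proof}
Let $f$ be a monic square-free polynomial of degree $\Delta$ over $k$, regarded
as a binary form. Take
$$I=\cO,\qquad E=\cO^{\oplus3}\oplus\cO(-\Delta/2),\qquad
q=y_0y_1+y_2^2-fy_3^2.$$
Non-zero vectors in $E$ have non-negative weight, also over $\bar k$, so all
sections have height at least $-\Delta/2$. Equality holds for
$\sigma_0=(1:0:0:0)$.

Let $b_1,\ldots,b_{N-1}$ be the roots of a square-free polynomial over $k$ of
degree $N-1$ prime to $f$. For $k$ finite, any irreducible polynomial of this
degree will do. Put $x_j=\sigma_0(b_j)$ for $j<N$, and let $x_N=(0:0:1:1)$ over
$b_N=\infty$. The point $x_N$ differs from $\sigma_0(\infty)$, and the line
joining them lies in the fiber. Apply Proposition~\ref{prop:lower} with $M=N-1$.
\end{proof}

For instance, when $\Delta=2$ and $N=4$ every such section has height at least
$13$, while (\ref{eqn:HT}) would give $11$.

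\begin{rema}
The gap in the proof of \cite[Theorem~17]{HT} is in its use of
\cite[Corollary~8]{HT}. That corollary gives global generation of a semistable
rank-two bundle $V$ on the discriminant curve, of genus $\mathsf g$. It is
applied with $\deg V\ge4\mathsf g-2+2N$ to obtain a section taking non-zero
values in $2N$ prescribed lines. However, the $2N$ linear conditions can force
one of these values to vanish. Evaluation at the $2N$ points is surjective once
$\deg V\ge4\mathsf g-3+4N$. With this change their argument yields
$\frac32\Delta+4N-6$ over every finite field of odd characteristic. That
implies (\ref{eqn:HT}) for $N\le3$, and is at least the bound in
(\ref{eqn:sharp}) for $N\ge3$.
\end{rema}

\begin{rema}
The proof of Theorem~\ref{theo:main} extends in two ways.
\begin{itemize}
\item Points may be replaced by jets over $\bP^1\setminus\md$, defined over $k$
and of total length $N$. Let $P$ define the corresponding non-reduced divisor,
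with support $D$. In Proposition~\ref{prop:neighbor}, take $t$ to be its local
equation, $x$ a lift of the jet, and $\ell_p(v)$ the image of $a$ in $k(p)$.
\item The second hypothesis may be dropped. The middle term of the bound then
becomes $4N-2-\Delta-h_0$, where $h_0$ is the least height of a section
over $k$.
\end{itemize}
\end{rema}

\end{document}
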